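# A short proof of the existence of $C^{1+\varepsilon}$ inertial manifolds for the periodic 3D Cahn–Hilliard equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostianko and Zelik proved that the Cahn–Hilliard equation on the three-dimensional torus has $C^{1+\varepsilon}$ inertial manifolds of infinitely many dimensions. We give a short, self-contained proof, including the number theory. The main device is a logarithmically slow cut-off applied to each dyadic block of frequencies. It makes spatial averaging valid on the whole phase space, so the linear part of the equation need not be modified. Smoothness follows from one estimate on second differences.

## 1. Introduction

Let $H$ be the space of real functions in $L^2(\mathbb T^3)$ with mean $\langle u\rangle=0$, where $\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$ carries normalized measure. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. The operator $A=-\Delta$ on $H$ has eigenvalues $|l|^2$, $l\in\mathbb Z^3\setminus\{0\}$. The mean-zero Sobolev space $H^\sigma$ has norm $\|u\|_\sigma=\|A^{\sigma/2}u\|$, and these norms increase with $\sigma$. Let $P=P_N$ be the projector onto the first $N$ eigenvectors, and let $Q=1-P$.

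The Cahn–Hilliard equation, with phase space $H^{-1}$, is
$$\partial_tu+A^2u+AF(u)=0,\qquad F(u)=f(u)-\langle f(u)\rangle. \tag{1}$$
We assume that, for some $K>0$, some integer $L\ge1$ and some $\beta\in(0,1]$,
$$|f|\le K,\qquad |f'|\le L,\qquad |f'(x)-f'(y)|\le K|x-y|^\beta. \tag{2}$$
The hypotheses of [KZ] are $f\in C^3$ with $f,f',f''$ bounded, and they imply (2). As explained there, the usual dissipative nonlinearities reduce to this case.

As in [KZ], an inertial manifold for (1) means one for an equation that coincides with (1) on an absorbing ball.

**Theorem.** *Assume (2). Let $3/2<s<2$, and let $R$ be any number larger than the constant $R_0=R_0(K,s)$ in (6) below. There is a $1$-Lipschitz map $W:H\to H$, equal to the identity on the absorbing ball $\{\|u\|_s\le R\}$, such that the semigroup $S(t)$ of*
$$\partial_tu+A^2u+AF(W(u))=0 \tag{3}$$
*has the following properties for infinitely many $N$.*

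**(a)** *There is a bounded, globally Lipschitz map $\Phi:PH\to QH^s$ whose graph $\mathcal M=\{p+\Phi(p):p\in PH\}$ satisfies $S(t)\mathcal M=\mathcal M$ for $t\ge0$. The graph contains the global attractor of (1).*

**(b)** *There are $C,\gamma>0$ such that for every $u_0\in H^{-1}$ there is $x\in\mathcal M$ with*
$$\|S(t)u_0-S(t)x\|_{-1}\le Ce^{-\gamma t}\|u_0-x\|_{-1},\qquad t\ge0 .$$

**(c)** *For each $\sigma\in[-1,s)$ there is $\varepsilon>0$ such that $\Phi:PH\to QH^\sigma$ is Fréchet differentiable, $\Phi'$ is globally $\varepsilon$-Hölder, and*
$$\|\Phi(p+h)-\Phi(p)-\Phi'(p)h\|_\sigma\le C\|h\|^{1+\varepsilon},\qquad p,h\in PH. \tag{4}$$

For large $R$, our ball contains the $H^2$ ball on which [KZ] leave the equation unchanged. So this gives the main theorem of [KZ] in full.

### Previous results

The spectral gaps of $A$ are bounded, so the classical gap condition fails for large $L$. Mallet-Paret and Sell [MS] overcame this for scalar reaction–diffusion equations by *spatial averaging*: on suitable thin shells of frequencies, multiplication by a sufficiently regular function is close to multiplication by its mean. A simplified account is in [Z]. Kostianko and Zelik [KZ] extended the method to (1) and proved $C^{1+\varepsilon}$ smoothness.

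Spatial averaging is uniform only on bounded sets of regular functions, while the manifold is unbounded. The proofs in [MS, Z, KZ] therefore modify the leading linear term in an $N$-dependent way and verify a cone condition separately in two regions.

Kostianko [K] introduced a cut-off acting on individual Fourier coefficients. She obtained a simpler proof when the spatial average vanishes, which is not the case for (1). Kostianko, Li, Sun and Zelik [KLSZ] gave a unified treatment covering (1). It combines her cut-off, two correction terms involving the average, and the $N$-dependent modification of the linear part; see also [KSZ]. A control-theoretic view of spatial averaging is developed in [An].

### What is new

1. **The cut-off.** We only replace $F$ by $F\circ W$. The derivative of our $W$ is almost a scalar on each dyadic block, so spatial averaging holds at every $u\in H$. This removes the modification of the linear part, the correction terms, the case distinction, and the need for a priori estimates in $H^2$ or above.
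2. **The cone inequality.** One exact factorization, (14), replaces the separate estimates for low, intermediate and high modes.
3. **Smoothness.** We estimate $\Phi(p+h)+\Phi(p-h)-2\Phi(p)$ directly. No solutions of the variational equation have to be constructed.

As by-products, $f\in C^{1,\beta}$ suffices, and one equation (3) serves for all the dimensions $N$.

The shell lemma and the use of cones with spatial averaging come from [MS], and the idea of cutting off in Fourier space comes from [K]. Section 6 is a compressed form of the usual cone construction [MS, Z, KZ]. The perturbed quadratic forms there, and the logarithmic time interval in Section 7, follow [KZ].

We use no result from the theory of inertial manifolds. Besides the textbook facts in Section 2, we need only the Sobolev–Rellich embedding, the theorems of Fejér and Brouwer, quadratic reciprocity and the Chinese remainder theorem.

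## 2. Standard parabolic facts

Let $G:H\to H$ be $L$-Lipschitz with $\|G\|\le K$. Both $F$ and $F\circ W$ will be such maps. For $u_0\in H^{-1}$, the equation
$$A^{-1}\partial_tu+Au+G(u)=0$$
has a unique solution $u(t)=S(t)u_0$ in $C([0,\infty);H^{-1})\cap L^2_{\rm loc}([0,\infty);H^1)$, and $S(t)$ is continuous on $H^{-1}$.

If $y\in L^2(t_0,t_1;H^1)$ and $A^{-1}\partial_ty+Ay=g\in L^2(t_0,t_1;H)$, then $\|y\|_{-1}^2$ is absolutely continuous and
$$\tfrac{d}{dt}\|y\|_{-1}^2=2(g-Ay,y). \tag{5}$$
These facts follow from the Galerkin method and the usual energy lemma; see [T] or [KLSZ, §2].

Duhamel's formula and the bound $\|A^be^{-tA^2}\|\le C_bt^{-b/2}e^{-t/2}$, $b\ge0$, give
$$\|S(t)u_0-e^{-tA^2}u_0\|_s\le R_0:=K\int_0^\infty\|A^{1+s/2}e^{-\tau A^2}\|\,d\tau. \tag{6}$$
The integral is finite because $s<2$. Hence solutions lie in $H^s$ for $t>0$, and the ball $\{\|u\|_s\le R\}$ is absorbing for both (1) and (3). In particular, every solution of either equation eventually solves both.

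For the difference $v$ of two solutions, the same formula gives
$$\|v(t)\|_s\le Ct^{-(s+1)/4}\|v(0)\|_{-1}+C\int_0^t(t-\tau)^{-(s+2)/4}\|v(\tau)\|_s\,d\tau .$$
Both singularities are integrable, so the singular Gronwall inequality [H, §1.2.1] yields
$$\|v(1)\|_s\le C\|v(0)\|_{-1}. \tag{7}$$

## 3. Sparse shells

The following lemma is due to Mallet-Paret and Sell. The congruence method goes back to Richards [R].

**Lemma 1.** *For all integers $k,r\ge1$ there is an infinite arithmetic progression of positive integers $n$ such that distinct points of*
$$\Sigma_n=\{l\in\mathbb Z^3:\ n-k\le|l|^2\le n+k\}$$
*are at distance greater than $r$.*

*Proof.* For each integer $d\ge1$ there are infinitely many primes $p$ modulo which $-d$ is not a square. Indeed, $M=4d\cdot m!-1$ is $\equiv-1\pmod{4d}$, so by quadratic reciprocity the Jacobi symbol $\left(\frac{-d}{M}\right)$ equals $-1$. Thus some prime factor of $M$ has the required property, and it exceeds $m$.

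Let $l,h\in\mathbb Z^3$ with $h\ne0$, and let $p$ be such a prime for $d=|h|^2$. We claim that
$$|h|^2|l|^2-(l\cdot h)^2\not\equiv p\pmod{p^2}. \tag{8}$$
The left side is $|x|^2$, where $x=l\times h$, and we may assume $x\neq0$. Expanding the coordinate unit vectors in the orthogonal basis $x\times h,\ x,\ h$ gives
$$(x\times h)_\nu^2+d\,x_\nu^2=|x|^2(d-h_\nu^2),\qquad \nu=1,2,3.$$
If $p$ divides $|x|^2$, then $p$ divides every $x_\nu$, since $-d$ is not a square modulo $p$. Then $p^2$ divides $|x|^2$. This proves (8).

If $l,l+h\in\Sigma_n$ and $0<|h|\le r$, then $i=|l|^2-n$ and $j=l\cdot h$ satisfy $|i|\le k$ and $|j|\le k+r^2$. There are finitely many integer triples $(h,i,j)$ within these bounds. Assign to each a different prime $p$ modulo which $-|h|^2$ is not a square, and require
$$|h|^2(n+i)-j^2\equiv p\pmod{p^2}.$$
Since $p\nmid|h|^2$, the Chinese remainder theorem gives a progression of $n$ satisfying all these congruences. For these $n$, (8) excludes every such pair $l,l+h$. ∎

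## 4. The slow dyadic cut-off

Put $\delta=1/(16L)$. Take $\chi_0\in C^\infty(\mathbb R)$ with $\chi_0=1$ on $(-\infty,0]$, $\chi_0=0$ on $[2,\infty)$ and $-1\le\chi_0'\le0$. Set
$$\chi(t)=\chi_0\big(\delta\log(t/R)\big),\qquad \chi(0)=1.$$
Then $\chi=1$ on $[0,R]$, $\chi$ has bounded support, and $-\delta\le t\chi'(t)\le0$.

The map $\omega(x)=\chi(\|x\|)x$ on $H$ is smooth and bounded, with bounded second derivative. Its derivative $\omega'(x)$ is $\chi(\|x\|)I$ plus $\|x\|\chi'(\|x\|)$ times the orthogonal projector onto $\mathbb Rx$. Hence
$$\|\omega'(x)\|\le1,\qquad \|\omega'(x)-\chi(\|x\|)I\|\le\delta, \tag{9}$$
and
$$\|\omega(x+y)-\omega(x)-\omega'(x)y\|\le C\min(\|y\|,\|y\|^2)\le C\|y\|^{1+\beta}. \tag{10}$$

For $j\ge0$, let $\Pi_j$ project onto the frequencies $2^j\le|l|<2^{j+1}$. Note that $2^{sj}\|\Pi_ju\|\le\|u\|_s$. Define
$$W(u)=\sum_{j\ge0}\chi\big(2^{sj}\|\Pi_ju\|\big)\,\Pi_ju=\sum_{j\ge0}2^{-sj}\omega(2^{sj}\Pi_ju).$$
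Clearly $W(u)=u$ if $\|u\|_s\le R$. By (9), $W$ is $1$-Lipschitz on each block, and hence on $H$.

From now on $G=F\circ W$. For $u,v\in H$ put $\psi_u=f'(W(u))$ and
$$W'(u)v=\sum_j\omega'(2^{sj}\Pi_ju)\Pi_jv,\qquad G'(u)v=\psi_uW'(u)v-\langle\psi_uW'(u)v\rangle .$$
Then $\|G'(u)\|\le L$.

**Lemma 2.** *The set $\{\psi_u:u\in H\}$ is precompact in $C(\mathbb T^3)$. Moreover,*
$$\|G(u+v)-G(u)-G'(u)v\|\le C\|v\|_s^\beta\|v\|,\qquad u\in H,\ v\in H^s. \tag{11}$$

*Proof.* Since $\|\Pi_jW(u)\|\le C2^{-sj}$, the range of $W$ is bounded in $H^\sigma$ for $3/2<\sigma<s$. It is therefore precompact in $C(\mathbb T^3)$, and so is its image under composition with $f'$.

Let $z=W(u+v)-W(u)$. Then $\|\Pi_jz\|\le\|\Pi_jv\|$, so $\|z\|\le\|v\|$ and $\|z\|_{L^\infty}\le C\|z\|_s\le C\|v\|_s$. By (10),
$$\|\Pi_j(z-W'(u)v)\|\le C\big(2^{sj}\|\Pi_jv\|\big)^\beta\|\Pi_jv\|\le C\|v\|_s^\beta\|\Pi_jv\|.$$
By (2), the left side of (11) is at most $K\|z\|_{L^\infty}^\beta\|z\|+L\|z-W'(u)v\|$, and (11) follows. ∎

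## 5. The cone inequality

Put $J=Q-P$ and
$$V(v)=\|Qv\|_{-1}^2-\|Pv\|_{-1}^2=(A^{-1}v,Jv).$$

**Proposition 3.** *For infinitely many $N$ there are constants $\mu,\alpha_-,\alpha_+>0$ and a continuous function $\alpha:H\to[\alpha_-,\alpha_+]$ such that*
$$2(Av+G'(u)v,Jv)\ge\alpha(u)V(v)+\mu\|v\|_1^2\qquad\text{for all }u\in H,\ v\in H^1. \tag{12}$$

*Proof.* **Choice of $N$.** Fejér means converge uniformly on compact subsets of $C(\mathbb T^3)$. So by Lemma 2 there is $r$, independent of $u$, such that
$$\|\psi_u-\langle\psi_u\rangle-\pi_u\|_{L^\infty}\le\tfrac1{16}$$
for a trigonometric polynomial $\pi_u$ with frequencies $0<|h|\le r$.

Let $k=512L^2$. For every large $j$, the progression of Lemma 1 contains an $n$ with $4^j\le n-k$ and $n+k<4^{j+1}$. Fix such $j$ and $n$, and let $E$ project onto the frequencies in $\Sigma_n$. Then $EH\subset\Pi_jH$.

Put $\lambda=n+\frac12>L$, and let $N$ be the number of eigenvalues below $\lambda$, counted with multiplicity. Then $J=\operatorname{sign}(A-\lambda)$, and $N\to\infty$ as $j\to\infty$.

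**Averaging on the shell.** Put
$$c=\chi(2^{sj}\|\Pi_ju\|),\qquad a=c\,\langle\psi_u\rangle,\qquad B=G'(u)-a .$$
The number $a=a(u)$ is continuous in $u$, with $|a|\le L$, and $\|B\|\le2L$.

Let $x,y\in EH$. Lemma 1 gives $(\pi_ux,y)=0$, and (9) gives $\|W'(u)x-cx\|\le\delta\|x\|$. Therefore
$$(Bx,y)=c\big((\psi_u-\langle\psi_u\rangle-\pi_u)x,y\big)+\big(\psi_u(W'(u)x-cx),y\big)$$
has absolute value at most $(\frac1{16}+L\delta)\|x\|\|y\|=\frac18\|x\|\|y\|$.

**Conclusion.** Let $q=(|A-\lambda|v,v)$. Since the eigenvalues are integers,
$$\|v\|^2\le2q,\qquad\|v-Ev\|^2\le q/k,\qquad\|v\|_1^2\le q+\lambda\|v\|^2\le(1+2\lambda)q.$$
Write $(Bv,Jv)=(BEv,JEv)+(B(v-Ev),Jv)+(BEv,J(v-Ev))$. As $J$ is an isometry commuting with $E$,
$$|(Bv,Jv)|\le\tfrac18\|v\|^2+4L\|v\|\,\|v-Ev\|\le\Big(\tfrac14+4L\sqrt{2/k}\Big)q=\tfrac12q. \tag{13}$$
For the remaining part we use the identity
$$A+a-\lambda(\lambda+a)A^{-1}=(A-\lambda)\big(1+(\lambda+a)A^{-1}\big). \tag{14}$$
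Since $J(A-\lambda)=|A-\lambda|$ and $\lambda+a>0$, it gives
$$(Av+av,Jv)\ge\lambda(\lambda+a)V(v)+q .$$
Together with (13), this proves (12) with $\alpha(u)=2\lambda(\lambda+a(u))$, $\alpha_\pm=2\lambda(\lambda\pm L)$ and $\mu=1/(1+2\lambda)$. ∎

Fix such an $N$. From now on, constants may depend on it.

## 6. The manifold and exponential tracking

Let $u$ and $u+v$ solve (3). At any time after the initial one, $v\in H^s$, so by (11) the Lipschitz function $\tau\mapsto G(u+\tau v)$ has derivative $G'(u+\tau v)v$. Apply (5) to $Pv$ and $Qv$, and integrate (12) along the segment from $u$ to $u+v$. This gives
$$\tfrac d{dt}V(v)=-2\big(Av+G(u+v)-G(u),Jv\big)\le-\bar\alpha V(v)-\mu\|v\|_1^2,$$
where $\bar\alpha(t)=\int_0^1\alpha(u+\tau v)\,d\tau$. Also, by (5),
$$\big|\tfrac d{dt}\|v\|_{-1}^2\big|\le2(1+L)\|v\|_1^2 .$$

Put $\kappa=\mu/(2+2L+\alpha_+)<1$ and $V_\theta=V+\theta\|\cdot\|_{-1}^2$. For $|\theta|\le\kappa$, the last two inequalities give $\frac d{dt}V_\theta(v)+\bar\alpha V_\theta(v)\le0$. Thus, for $T\ge0$,
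$$V_\theta(v(t+T))\le\rho\,V_\theta(v(t)),\qquad \rho=e^{-\int_t^{t+T}\bar\alpha}\in[e^{-\alpha_+T},e^{-\alpha_-T}]. \tag{15}$$

### Proof of (a)

Call a solution of (3) *slow* if it is defined on all of $\mathbb R$ and $\|Qu(t)\|_s\le R_0$ for every $t$. Let $\mathcal M$ be the set of values of slow solutions. Then $S(t)\mathcal M=\mathcal M$.

The global attractor of (1) consists of the values of bounded solutions defined on $\mathbb R$. Applying (6) on $[t-T,t]$ and letting $T\to\infty$ shows that they satisfy $\|u(t)\|_s\le R_0$. So they are slow solutions of (3), and $\mathcal M$ contains the attractor.

**$\mathcal M$ is a Lipschitz graph.** Let $v$ be the difference of two slow solutions. Then $V(v)\le4R_0^2$ at all times, so (15) gives $V(v(t))\le4R_0^2e^{-\alpha_-T}$ for every $T\ge0$. Hence
$$V(v(t))\le0\qquad\text{for all }t. \tag{16}$$
For $t\le0$, (16) and (15) with $\theta=-\kappa$ give
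$$\kappa\|v(t)\|_{-1}^2\le-V_{-\kappa}(v(t))\le-e^{\alpha_+|t|}V_{-\kappa}(v(0))\le2e^{\alpha_+|t|}\|Pv(0)\|^2 .$$
Using this at time $t-1$ together with (7), we get
$$\|v(t)\|_s\le Ce^{\alpha_+|t|/2}\|Pv(0)\|,\qquad t\le0. \tag{17}$$
At $t=0$, this shows that $\mathcal M$ is the graph of a Lipschitz map $\Phi:P\mathcal M\to QH^s$. By definition, $\|\Phi\|_s\le R_0$.

**$P\mathcal M=PH$.** Fix $p\in PH$ and an integer $\nu\ge1$. By (6), the continuous map
$$b(\xi)=PS(\nu)\xi-e^{-\nu A^2}\xi$$
is bounded on $PH$. Brouwer's theorem gives $\xi\in PH$ with $\xi=e^{\nu A^2}(p-b(\xi))$, that is, $PS(\nu)\xi=p$.

Put $u^\nu(t)=S(t+\nu)\xi$ for $t\ge-\nu$. Then $Pu^\nu(0)=p$, and (6) gives
$$\|Qu^\nu(t)\|_s\le R_0,\qquad \|p-e^{-iA^2}Pu^\nu(-i)\|_s\le R_0\quad(i=0,1,\dots,\nu).$$
So for each $i$, the sequence $u^\nu(-i)$ is bounded in $H^s$ and hence precompact in $H^{-1}$. Choose a subsequence along which it converges for every $i$. Since $S(t)$ is continuous and balls of $H^s$ are closed in $H^{-1}$, the limits lie on a slow solution $u$ with $Pu(0)=p$. ∎

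### Proof of (b)

Given $u_0\in H^{-1}$, consider the closed sets
$$X_T=\{x\in\mathcal M:\ V(S(T)u_0-S(T)x)\ge0\},\qquad T\ge0.$$
Each is nonempty, because by (a) some $x\in\mathcal M$ has $PS(T)x=PS(T)u_0$. They decrease with $T$, by (15). The set $X_0$ is compact, because on it $\|P(u_0-x)\|_{-1}\le\|Qu_0\|_{-1}+R_0$.

Hence some $x$ lies in all $X_T$. For $v(t)=S(t)u_0-S(t)x$ we then have $V(v(t))\ge0$, so (15) gives
$$\kappa\|v(t)\|_{-1}^2\le V_\kappa(v(t))\le2e^{-\alpha_-t}\|v(0)\|_{-1}^2 .$$
This is (b), with $C=\sqrt{2/\kappa}$ and $\gamma=\lambda(\lambda-L)$. ∎

## 7. Smoothness

**Lemma 4.** *For each $\sigma\in[-1,s)$ there are $C,\varepsilon>0$ such that*
$$\|\Phi(p+h)+\Phi(p-h)-2\Phi(p)\|_\sigma\le C\|h\|^{1+\varepsilon},\qquad p,h\in PH. \tag{18}$$

*Proof.* Since $\Phi$ is Lipschitz, it suffices to treat small $h\ne0$. Let $u$ and $u+v_\pm$ be the slow solutions with $Pu(0)=p$ and $Pv_\pm(0)=\pm h$. Put $z=v_++v_-$. The vector in (18) is $z(0)$, and $Pz(0)=0$.

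Define $T$ by $e^{-\alpha_+T}=\|h\|$. On $[-T,0]$, (17) gives $\|v_\pm\|_s\le C\|h\|^{1/2}$. So by (11), on this interval,
$$A^{-1}\partial_tv_\pm+Av_\pm+G'(u)v_\pm=g_\pm,\qquad\|g_\pm\|\le\eta\|v_\pm\|,\qquad\eta=C\|h\|^{\beta/2}.$$
Take $h$ so small that $T\ge1$ and $\eta\le\mu/4$.

Let $m(t)=\exp\int_0^t\alpha(u(\tau))\,d\tau$. For each of the pairs $(y,g)=(v_\pm,g_\pm)$ and $(z,g_++g_-)$, (5) and (12) give
$$\tfrac d{dt}\big(mV(y)\big)\le m\big(-\mu\|y\|^2+2\|g\|\|y\|\big). \tag{19}$$

First take $y=v_\pm$. Integrating (19) and using (16), we get
$$\frac\mu2\int_{-T}^0m\|v_\pm\|^2\,dt\le m(-T)V(v_\pm(-T))-V(v_\pm(0))\le\|h\|^2 .$$
Thus $D=(\|v_+\|+\|v_-\|)^2$ satisfies $\int_{-T}^0mD\,dt\le8\|h\|^2/\mu$.

Now take $y=z$. Since $V(z)\le\|z\|^2\le D$ and $\|g_++g_-\|\|z\|\le\eta D$, (19) gives
$$\tfrac d{dt}\big(e^{\mu t}mV(z)\big)\le2\eta\,mD\qquad\text{on }[-T,0].$$
Integrating from $t$ to $0$, we find
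$$\|z(0)\|_{-1}^2=V(z(0))\le e^{\mu t}m(t)D(t)+2\eta\int_{-T}^0mD\,d\tau .$$
Averaging over $t\in[-T,1-T]$ gives
$$\|z(0)\|_{-1}^2\le\big(e^{\mu(1-T)}+2\eta\big)\frac{8\|h\|^2}{\mu}\le C\|h\|^{2+2\varepsilon_0},\qquad2\varepsilon_0=\min\Big(\frac\mu{\alpha_+},\frac\beta2\Big).$$
Interpolation with the Lipschitz bound $\|z(0)\|_s\le C\|h\|$ gives (18), with $\varepsilon=\varepsilon_0(s-\sigma)/(s+1)$. ∎

### Proof of (c)

That (18) implies (c) is the classical description of Hölder classes by second differences (see [S, Ch. V]). We include the argument.

Fix $p$, and put $\ell_i(h)=2^i\big(\Phi(p+2^{-i}h)-\Phi(p)\big)$ for $i\ge0$. Applying (18) to the points $p+2^{-i}h$, $p+2^{-i}h'$ and their midpoint gives
$$\|\ell_i(h)+\ell_i(h')-\ell_{i+1}(h+h')\|_\sigma\le C2^{-i\varepsilon}\|h-h'\|^{1+\varepsilon}. \tag{20}$$
With $h'=0$, this shows that $\ell_i(h)$ converges to a limit $\ell(h)$, and that
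$$\|\ell_0(h)-\ell(h)\|_\sigma\le C\|h\|^{1+\varepsilon}.$$
Letting $i\to\infty$ in (20) shows that $\ell$ is additive. It is also Lipschitz, because the $\ell_i$ have the same Lipschitz constant as $\Phi$. Hence $\ell$ is linear, and (4) holds with $\Phi'(p)=\ell$.

Finally, let $\mathcal R(p,h)=\Phi(p+h)-\Phi(p)-\Phi'(p)h$. For $e\in PH$,
$$\big(\Phi'(p+h)-\Phi'(p)\big)e=\mathcal R(p,h+e)-\mathcal R(p,h)-\mathcal R(p+h,e).$$
Taking $\|e\|=\|h\|$ and using (4), we get $\|\Phi'(p+h)-\Phi'(p)\|_{PH\to H^\sigma}\le C\|h\|^\varepsilon$. This completes the proof of the Theorem. ∎
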